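# A short proof of Kowalik's 3n/7 domination bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalik proved that an n-vertex graph has a dominating set of size at most 3n/7 if it has no isolated vertices, no two adjacent vertices of degree 2, and no two leaves at distance less than 5. This gives a 7k/4 kernel for Nonblocker in every minor-closed class. We give a short, self-contained proof, consisting of one induction and one greedy rule. It finds the dominating set in quadratic time.

## 1. Introduction

Graphs are finite and simple. We write |G| for the number of vertices of G, and N[v] for the set consisting of v and its neighbours. A *leaf* is a vertex of degree 1. A set D *dominates* a set W if every vertex of W lies in D or has a neighbour in D. The least size of a set dominating V(G) is γ(G).

**Theorem 1 (Kowalik [7]).** *Let G be an n-vertex graph with no isolated vertices, in which any two leaves are at distance at least 5 and no two vertices of degree 2 are adjacent. Then G has a dominating set of size at most 3n/7, and such a set can be found in polynomial time.*

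### Previous results

McCuaig and Shepherd [8] proved γ ≤ 2n/5 for connected graphs with minimum degree at least 2 and n ≥ 8. Reed [9] proved γ ≤ 3n/8 for minimum degree at least 3. Furuya and Matsumoto [6] used the McCuaig–Shepherd theorem to bound γ in terms of the order and the number of leaves.

The problem Nonblocker asks whether γ(G) ≤ |G| − k. Dehne et al. [4] gave a kernel with 5k/3 + 3 vertices, but their reduction does not preserve planarity. Kowalik used Theorem 1 to obtain a kernel with 7k/4 vertices that stays within any given minor-closed class.

The only earlier proof of Theorem 1 that I know is Kowalik's, which extends Reed's path-cover method. It optimises a path cover for a seven-term lexicographic potential, runs an accepting procedure and a forcing procedure, and applies four discharging rules. It then uses four "brick" lemmas and a case analysis by path order, with separate arguments for orders 1, 2, 3, 4, 5, 8 and 11 and for the remaining paths.

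### What is new

We prove Theorem 1 without path covers and without using any earlier result. We deduce it from the following more general statement, in which X should be thought of as already dominated.

**Theorem 2.** *Let the vertices of a graph G be partitioned into sets W and X. Suppose that every vertex of W has degree at least 2 in G, and that no two adjacent vertices of W both have degree 2 in G. Then W is dominated by a set D ⊆ V(G) with*

$$7|D|\le 3|W|+2|X|.$$

Section 2 proves a bound for arbitrary graphs, with surcharges for isolated vertices, leaves and 4-cycle components. Section 3 shows that, after a greedy choice of vertices from X, the allowance 2|X| pays all surcharges in G[W]. Section 4 deduces Theorem 1. The resulting algorithm takes O((n+m)²) time on a graph with m edges, whereas the analysis in [7] allows O(n⁷) modifications of the path cover.

Section 5 is not needed for the proof. It shows that 3/7 is sharp and recalls how the kernel follows.

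### Credit for ideas

Deleting edges between vertices of degree at least 3 comes from McCuaig and Shepherd [8]. Induction with degree-dependent weights is standard for domination in subcubic graphs; see [3, 5]. Greedy selection, with a smaller weight on vertices that are already dominated, is used by Bujtás and Klavžar [1]. Lemma 3 is a bound of the same kind as that in [6]. I claim no novelty for its statement, but prove it directly, so the McCuaig–Shepherd theorem is not needed.

## 2. A bound for all graphs

In a graph H, give weight **7** to each isolated vertex, **4** to each leaf, and **3** to every other vertex. Let w(H) be the sum of these weights, plus **2** for each component that is a 4-cycle C₄.

**Lemma 3.** *Every graph H satisfies 7γ(H) ≤ w(H).*

*Proof.* We use induction on the number of vertices plus edges. Both sides are additive over components, so assume that H is nonempty and connected. Then w(H) ≥ 7, so we may assume that no single vertex dominates H. In particular, h = |H| ≥ 4.

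If H is a path or a cycle, then γ(H) = ⌈h/3⌉. For h = 4 we have w(H) = 14, and for h ≥ 5 we have 7⌈h/3⌉ ≤ 3h ≤ w(H). So assume that H has a vertex of degree at least 3. Call such vertices *big*. We use the first of the following cases that applies.

**Case 1: H has a 4-cycle vabc in which a, b, c have degree 2.**

Then v is big, and H′ = H − {a,b,c} is connected with at least two vertices. The deleted vertices have total weight 9. The remaining weight rises by 1 if v becomes a leaf, by 2 if H′ is C₄, and otherwise not at all. Hence w(H′) ≤ w(H) − 7. Apply induction to H′ and add b to its dominating set.

In the remaining cases every 4-cycle of H has at least two big vertices. Consequently:

> (∗) If a subgraph of H has a component C₄, then at least two vertices of that component have lost an edge.

**Case 2: some vertex s of degree 2 is adjacent to a leaf u and a big vertex v.**

Let H′ = H − {u,s}. Only v loses an edge, and its weight is unchanged. By (∗), no component C₄ arises. Hence w(H′) = w(H) − 7. Apply induction and add s.

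**Case 3: two big vertices u and v are adjacent.**

Delete the edge uv. No vertex changes weight. By (∗), a component C₄ of H − uv would contain both u and v. Then H would be a 4-cycle with the chord uv, and u alone would dominate H, which we excluded. Hence w(H − uv) = w(H). Apply induction; a dominating set of H − uv also dominates H.

**Case 4: none of the above.**

Let v be a big vertex, of degree d, and let H′ = H − N[v]. All neighbours of v have degree at most 2, so at most d edges join N[v] to H′. The weight remaining in H′ can rise in three ways.

- A vertex becomes a leaf. It has lost at least one edge, and the rise is 1.
- A component C₄ arises. By (∗), it has lost at least two edges, and the rise is 2.
- A vertex z becomes isolated. Every neighbour of z in H is then a neighbour of v of degree 2. If z had degree 1 or 2, then Case 2 or Case 1, respectively, would apply. So z has lost at least three edges, and the rise is 4.

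Each lost edge has just one end in H′, so the total rise is at most 4d/3. Since d ≥ 3,

$$w(H')\le w(H)-3(d+1)+\tfrac43 d\le w(H)-8 .$$

Apply induction and add v. ∎

## 3. Proof of Theorem 2

In this section, *component* means a component of G[W].

### Ports and singles

In each component C we designate some vertices as *ports*.

| Type | Component C | Ports |
|---|---|---|
| (a) | one vertex | none |
| (b) | one edge | one end, chosen so that the other end has degree at least 3 in G |
| (c) | C₄ | two vertices of degree at least 3 in G |
| (d) | a star on at least three vertices, or C₄ with one pendant leaf | none |
| (e) | any other graph | all leaves of C |

The choices in (b) and (c) are possible because every edge of G[W] has an end of degree at least 3 in G.

Given S ⊆ X, call a vertex of W *covered* if it has a neighbour in S. Call a vertex a *single* if either

- it forms a component of type (a), or
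- it is the non-port end of a component of type (b) whose port is covered.

No vertex is both a port and a single. As S grows, covered vertices stay covered and singles stay singles. Comparing degrees in G and in G[W] gives:

> Every port has at least one neighbour in X, and every single has at least two.

### The greedy rule

For x ∈ X∖S, let p(x) be the number of uncovered ports adjacent to x, and q(x) the number of uncovered singles adjacent to x. These numbers always refer to the current S. Start with S = ∅ and apply this rule:

> While some x ∈ X∖S has p(x) + 2q(x) ≥ 3, add x to S.

When the process stops, assign *charges* to the vertices of W as follows.

| | uncovered | covered |
|---|---|---|
| port | +1 | −2 |
| single | +4 | −3 |

All other vertices have charge 0. Write ch(U) for the total charge of a set U.

At the moment x was added to S, we had 2p(x) + 3q(x) ≥ (3/2)(p(x) + 2q(x)) > 4. So the ports and singles that x newly covered have total charge at most −5. Hence the negative charges sum to at most −5|S|.

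At the end, each uncovered port has a neighbour in X∖S, and each uncovered single has at least two. Hence the positive charges sum to at most

$$\sum_{x\in X\setminus S}\bigl(p(x)+2q(x)\bigr)\le 2|X|-2|S|.$$

Adding the two estimates gives

$$7|S|+\operatorname{ch}(W)\le 2|X|. \tag{1}$$

### Dominating the uncovered vertices

We claim that the uncovered vertices of each component C are dominated by a set D_C with

$$7|D_C|\le 3|C|+\operatorname{ch}(C). \tag{2}$$

**(a)** If the vertex is covered, take nothing: 0 = 3 − 3. Otherwise take the vertex: 7 = 3 + 4.

**(b)** If the port is uncovered, take it: 7 = 6 + 1. Otherwise the other end is a single, which we treat as in (a). The port adds 3 − 2 > 0 to the right side of (2).

**(c)** If neither port is covered, take any two vertices: 14 = 12 + 2. Otherwise take the vertex opposite a covered port: 7 ≤ 12 − 4.

**(d)** A star needs one vertex, and 7 ≤ 9 ≤ 3|C|. A 4-cycle with a pendant leaf needs two, and 14 ≤ 15.

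**(e)** Suppose C has ℓ leaves, of which t are covered. Delete the covered leaves to obtain C′. The right side of (2) equals

$$3|C|+(\ell-t)-2t=3|C'|+\ell .$$

The graph C′ is connected, and it has at least two vertices because C is not a star. It has at most ℓ leaves, since each new leaf is the unique neighbour of some deleted leaf. If C′ is C₄, then ℓ ≥ 2, because C is not of type (c) or (d). In all cases, therefore, w(C′) ≤ 3|C′| + ℓ. Lemma 3 applied to C′ supplies D_C.

This proves (2). Let D be the union of S and all the sets D_C. Then D dominates W, and (2) and (1) give

$$7|D|\le 7|S|+3|W|+\operatorname{ch}(W)\le 3|W|+2|X|. \qquad ∎$$

## 4. Proof of Theorem 1

Let u₁, …, u_r be the leaves of G, where possibly r = 0, and let s_i be the neighbour of u_i. Since leaves are at distance at least 5, no s_i is a leaf, and the sets N[s_i] are pairwise disjoint. Put

$$X=\bigcup_i \bigl(N[s_i]\setminus\{u_i,s_i\}\bigr),\qquad W=V(G)\setminus\bigcup_i N[s_i].$$

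Then |X| ≥ r and n = 2r + |X| + |W|.

The vertices of W have the same degrees in G[W ∪ X] as in G. So Theorem 2 applies to G[W ∪ X] and gives a set D dominating W. The set D ∪ {s₁, …, s_r} dominates G, and

$$7(|D|+r)\le 3|W|+2|X|+7r\le 3|W|+3|X|+6r=3n .$$

All steps are constructive. The greedy rule is applied at most n times. The induction in Lemma 3 takes O(n+m) steps in total, since each reduction deletes a vertex or an edge and produces just one smaller graph. Each step of either procedure, including splitting into components, takes O(n+m) time. The total time is O((n+m)²). ∎

## 5. Sharpness and the kernel

### The constant 3/7 is sharp

Take a 4-cycle abcd, a vertex x adjacent to a and c, and a pendant path xsu. Take j copies of this seven-vertex graph and join the copies of x in a path. The result is connected and planar, and satisfies the hypotheses of Theorem 1.

In each copy, a dominating set must contain u or s. It must also contain at least two of a, b, c, d, x, since no one vertex dominates {a,b,c,d}. Hence γ ≥ 3j = 3n/7.

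### The kernel

For completeness we repeat Kowalik's deduction. The reduction rules are his.

**Corollary 4 (Kowalik [7]).** *On every minor-closed class of graphs, Nonblocker has a kernel with at most 7k/4 vertices.*

*Proof.* Each rule below replaces G by a proper minor G′ with γ(G) = γ(G′) + δ.

1. Delete a component with at most two vertices (δ = 1).
2. If two leaves have a common neighbour, delete one of them (δ = 0).
3. If a path abcd joins two leaves, contract bc (δ = 1).
4. If a path abcde joins two leaves, delete the edge bc (δ = 0).
5. If abc is a triangle in which b and c have degree 2, contract bc (δ = 0).
6. If abcd is a path in which b and c have degree 2, contract it to one vertex v (δ = 1).

Rule 1 is clear. In Rules 2–4, minimum dominating sets of both graphs can be chosen to contain the neighbours of the leaves concerned, and not those leaves. In Rule 5 they can be chosen to contain a and no other vertex of the triangle or its image. The stated values of δ follow.

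For Rule 6, first let D′ dominate G′. If v ∈ D′, replace v by a and d. Otherwise D′ contains a neighbour of a or of d, and we add c or b, respectively. Thus γ(G) ≤ γ(G′) + 1.

Conversely, let D dominate G. If D has at least two vertices on the path, replace them by v. Otherwise it has exactly one, which must be b or c; say b. Then d has a neighbour in D outside the path, so D∖{b} dominates G′. Thus γ(G′) ≤ γ(G) − 1.

With each rule, set k′ = k − (|G| − |G′| − δ). Then k′ ≤ k, and (G′,k′) is equivalent to (G,k). After polynomially many steps we reach an instance (G″,k″) to which no rule applies, so G″ satisfies the hypotheses of Theorem 1. If k″ ≤ 4|G″|/7, the answer is yes. Otherwise |G″| < 7k″/4 ≤ 7k/4. ∎

Kowalik's (7/3 − ε)k kernel lower bound for Planar Dominating Set, which assumes P ≠ NP, is derived in [7] from this corollary and the parametric duality of Chen et al. [2]. That derivation is unchanged.
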